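\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\mathbb{R}^3}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ee}{\mathcal{E}^{\rm e}}
\newcommand{\Ea}{\mathcal{E}^{\rm a}}
\newcommand{\Em}{\mathcal{E}^{\rm m}}
\newcommand{\Er}{\mathcal{E}^{\rm rel}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\UU}{\mathcal{U}}
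\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leb}{\mathscr{L}^3}
\newcommand{\haus}{\mathscr{H}^2}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\wks}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title[Domain walls in magnetostrictive solids]{The optimal scaling range for domain structures in magnetostrictive solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a large-strain model of magnetoelasticity in which strains are of order $\e$ and domain walls have width $\e^\beta$. Bresciani and Friedrich computed its $\Gamma$-limit for $\beta$ below a threshold which is at most one. We prove that domain structures emerge exactly for $\beta\le 2$ and that, for the usual anisotropies, their limit is the correct one exactly for $\beta<2$. At $\beta=2$ the walls lower their energy by deforming, and a further bulk term may appear. For $\beta>2$ the walls cost nothing. If the anisotropy vanishes along the easy axes, the $\Gamma$-limit is then an explicit convex functional. Stray and applied fields are included.
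\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A ferromagnet splits into domains, magnetized along the easy axes of the crystal and separated by thin walls. When the body is deformable, the easy axes move with the lattice. A wall can therefore save anisotropy energy by straining the material it occupies. Whether this pays off depends on how the width of the wall compares with the size of the elastic strains. We determine the scale at which it starts to pay off, and the effective models on the two sides of that scale.

\subsection{The variational model}
We work with Brown's model \cite{brown} in the form and scaling of Bresciani and Friedrich \cite{BF}. A deformation $y\colon\Omega\to\Rt$ and a magnetization $m\colon\Omega^y\to\St$, defined on the deformed body $\Omega^y$, have energy
\begin{equation}\label{eq:Eeps}
\begin{split}
\E_\e(y,m)\coloneqq{}&\frac1{\e^2}\int_\Omega W\big(\Lambda_\e^{-1}(m\circ y)Dy\big)\dd x\\
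&+\frac1{\e^\beta}\int_{\Omega^y}\Phi\big(((Dy)^\top\circ y^{-1})m\big)\dd\xi+\e^\beta\int_{\Omega^y}|Dm|^2\dd\xi .
\end{split}
\end{equation}
The three terms are the elastic, anisotropy, and exchange energies, and $\Lambda_\e=I+\e\Lambda$ is the spontaneous strain. The standard densities $\Phi$ are the uniaxial and the cubic one,
\begin{equation}\label{eq:examples}
c_1|z\times a_1|^2\qquad\text{and}\qquad c_1\sum_{i<j}(z\cdot a_i)^2(z\cdot a_j)^2+c_2\prod_{i=1}^3(z\cdot a_i)^2,
\end{equation}
with $a_1,a_2,a_3$ orthonormal, $c_1>0$, and $c_2\ge0$. The first equals $c_1(1-(z\cdot a_1)^2)$ on $\St$ and is written so as to be nonnegative on $\Rt$.

\subsection{Review of the most relevant literature}
For rigid bodies, the sharp-interface limit is due to Anzellotti, Baldo, and Visintin \cite{ABV}, building on \cite{baldo}. Interfaces in the deformed configuration were treated in \cite{GKMS}, with a multiwell potential that does not depend on $Dy$. Linearized elasticity was derived by $\Gamma$-convergence in \cite{DNP,ADD}. The magnetoelastic case is in \cite{AKM} and, with homogenization and without anisotropy, in \cite{CDDR}. The class of deformations used here comes from \cite{BHM}.

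The closest work is \cite{BF}. There, $\E_\e$ is shown to be equi-coercive and to $\Gamma$-converge to the sum of a linearized elastic energy $\Ee$ and the wall energy $\Em$ of a rigid body, provided that
\begin{equation}\label{eq:old}
0<\beta<\min\Big\{\frac{2(q-1)}q,\,1\Big\}.
\end{equation}
Here $q>1$ is the growth exponent of $W$ in the determinant. The other regimes, and the possibility of a limiting magnetic energy depending on the displacement, are left open in \cite[Subsection 1.5]{BF}. We know of no result outside \eqref{eq:old}.

Models without wall energy were derived by DeSimone \cite{desimone} for large rigid bodies, and by DeSimone and James \cite{DJ} within small-strain magnetoelasticity. Our limit for $\beta>2$ is of this kind.

\subsection{Contributions of the paper}
The exponent $q$ plays no role in our results.
\begin{itemize}[leftmargin=2em]
\item Under the assumptions of \cite{BF} alone, compactness holds for all $\beta\le2$ and fails for $\beta>2$ (Theorem \ref{thm:comp}).
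\item For $\beta<2$ the $\Gamma$-limit is $\Ee+\Ea+\Em$ (Theorem \ref{thm:sub}), given the behavior ($\Phi$3) of $\Phi$ at its wells. The new term $\Ea$ depends on the displacement. It vanishes if $\beta\le1$ or if $\Phi$ is of class $C^{1,1}$, and in these cases ($\Phi$3) is automatic.
\item For $\beta=2$ we identify the bulk energy, in which $\Ea$ can be present also for smooth $\Phi$. The wall energy is comparable to the area, but is strictly below the rigid one for almost every orientation (Theorem \ref{thm:crit}).
\item For $\beta>2$, and $\Phi$ vanishing along the easy axes, the $\Gamma$-limit is an explicit convex functional without wall energy (Theorem \ref{thm:super}).
\end{itemize}
Consequently, the optimal range for the theorems of \cite{BF} is $\beta\le1$ in their full generality, and $\beta<2$ for each of the densities \eqref{eq:examples} (Corollary \ref{cor:range}).

\subsection{Comments and outlook}
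The threshold has a simple origin. The set where $Dy$ is not close to $I$ has volume $O(\e^2)$, also in the deformed body, while the walls occupy a volume of order $\e^\beta$. To use this, we truncate $\Phi$ instead of expanding it as in \cite{BF}. For $\beta>2$ finite strains are free inside the walls, and we construct laminates which remove almost all the anisotropy energy there (Lemma \ref{lem:squeeze}).

Two questions remain open. For $\beta=2$ we do not prove an integral representation of the wall energy, nor its independence of the subsequence. The usual method would require gluing deformations while preserving injectivity and orientation. For $\beta>2$ we do not compute the limit when $\Phi$ is nondegenerate in the radial direction. There we expect the constraint $m\cdot(Eu)m=0$ to enter.

\subsection{Structure of the paper}
The results are stated in Section \ref{sec:main}. Section \ref{sec:prelim} contains the tools, and Section \ref{sec:proofs} the proofs.

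\subsection{Notation}
We write $Eu\coloneqq\sym Du$ and $\rho(x)\coloneqq\dist(x;\partial\Omega)$. Since $\Omega$ will be Lipschitz, $\leb(\Omega\cap\{\rho<t\})\le Ct$. For a $BV$ map $m$, the jump set, its normal, and the traces are $J_m$, $\nu_m$, and $m^\pm$. Constants $C$ do not depend on $\e$, and subsequences are not relabeled. Throughout,
\[
\delta\coloneqq\e^\beta .
\]

\section{Setting and main results}\label{sec:main}

\subsection{Setting}
Let $\Omega\subset\Rt$ be a bounded Lipschitz domain, $p>2$, $q>1$, and $d\in W^{1,\infty}(\Omega;\Rt)$. Let $\Delta\subset\partial\Omega$ satisfy $\haus(\Delta)>0$ and have Lipschitz boundary in $\partial\Omega$ in the sense of \cite[Definition 2.1]{ADD}. The class $\mathcal Y$ consists of the almost everywhere injective $y\in W^{1,p}(\Omega;\Rt)$ with $0<\det Dy\in L^q(\Omega)$ such that, in distributions,
\begin{equation}\label{eq:div}
\dive\big((\adj Dy)\,\psi\circ y\big)=(\dive\psi)\circ y\,\det Dy\quad\text{for all }\psi\in C^1_{\rm c}(\Rt;\Rt).
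\end{equation}
The open set $\Omega^y$ is the topological image of $\Omega$, see Subsection \ref{sub:image}. The energy \eqref{eq:Eeps} is defined on
\[
\A_\e\coloneqq\{(y,m):\ y\in\mathcal Y,\ y=\id+\e d\text{ on }\Delta,\ m\in W^{1,2}(\Omega^y;\St)\},
\]
with $\Lambda_\e\coloneqq I+\e\Lambda$ and $\Lambda(z)\coloneqq\alpha_1z\otimes z+\alpha_2(I-z\otimes z)$ for fixed $\alpha_1,\alpha_2\in\R$.

The following assumptions on $W\colon\R^{3\times3}\to[0,+\infty]$ and $\Phi\colon\Rt\to[0,+\infty)$ are those of \cite{BF}. \emph{They are in force throughout the paper.}
\begin{enumerate}[label=(W\arabic*)]
\item $W(A)<+\infty$ exactly when $A\in GL_+(3)$.
\item $W$ is continuous, and $C^2$ near $SO(3)$.
\item $W(RA)=W(A)$ for all $R\in SO(3)$.
\item $W(I)=0$.
\item With some $c_W>0$ and $h_q(t)\coloneqq\frac{t^q}q+\frac1t-\frac{q+1}q\ge0$, we have on $GL_+(3)$
\[W(A)\ge c_W\big(\dist^2(A;SO(3))+\dist^p(A;SO(3))+h_q(\det A)\big).\]
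\end{enumerate}
\begin{enumerate}[label=($\Phi$\arabic*)]
\item The zeros of $\Phi$ on $\St$ form a finite set $\B=\{b_1,\dots,b_M\}$ with $M\ge2$ elements.
\item $\Phi$ is continuous, and $C^1$ near $\St$.
\end{enumerate}
The next condition is assumed only where stated.
\begin{enumerate}[label=($\Phi$\arabic*),start=3]
\item For each $b\in\B$ there are $\kappa(b)\in[0,+\infty)$ and $v_b\in\Rt$ with $v_b\cdot b=1$ such that
\[
\liminf_{z\to b,\ |z|\ne1}\frac{\Phi(z)}{\big||z|-1\big|^\beta}=\lim_{t\to0}\frac{\Phi(b+tv_b)}{|t|^\beta}=\kappa(b).
\]
\end{enumerate}

\begin{remark}\label{rem:Phi3}
(a) Condition ($\Phi$3) holds with $\kappa=0$ and $v_b=b$ if $\Phi(tb)=o(|t-1|^\beta)$ as $t\to1$ for all $b\in\B$. Since $\Phi\ge0$ forces $D\Phi(b)=0$, this is always so for $\beta\le1$, and it is so for $\beta<2$ if $\Phi$ is $C^{1,1}$ near $\B$. It is so for every $\beta$ if $\Phi$ \emph{vanishes along the easy axes}, meaning that $\Phi(tb)=0$ for $b\in\B$ and $t$ near $1$. This is the case in \eqref{eq:examples}.

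(b) Let $\beta=2$, let $\Phi$ be $C^2$ near $\B$, and let $H_b(v)\coloneqq\frac12D^2\Phi(b)v\cdot v$ be positive definite on $b^\perp$ for all $b\in\B$. Then ($\Phi$3) holds with $\kappa(b)=\min\{H_b(v):v\cdot b=1\}$ and $v_b$ the minimizer. Indeed, if $\kappa(b)>0$, then $H_b$ is positive definite, so $\Phi(b+v)=(1+o(1))H_b(v)$. Moreover, $\kappa(b)(|b+v|-1)^2\le H_b(v)+O(|v|^3)$. The case $\kappa(b)=0$ is immediate.
\end{remark}

Let $\X\coloneqq L^2(\Omega;\Rt)\times\{m\in L^\infty(\Omega;\Rt):|m|\le1\}$, with the strong topology on the first factor and the weak-$*$ topology on the second. This space is separable and metrizable. We identify $(y,m)\in\A_\e$ with $(\e^{-1}(y-\id),m\circ y)\in\X$. All functionals are extended to $\X$ by $+\infty$. The lower and upper $\Gamma$-limits of $\E_\e$ in $\X$, as $\e\to0^+$, are denoted by $\E'$ and $\E''$. They are lower semicontinuous \cite{dalmaso}.

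Set $\UU\coloneqq\{u\in W^{1,2}(\Omega;\Rt):u=d\text{ on }\Delta\}$ and $\A\coloneqq\UU\times BV(\Omega;\B)$. The form $Q_W(K)\coloneqq D^2W(I)K:K$ is convex and depends only on $\sym K$. For continuous $\Psi\colon\St\to[0,+\infty)$, let $d_\Psi(z_0,z_1)$ be the infimum of $\int_0^1\sqrt{\Psi(\gamma)}|\gamma'|\dd t$ over $C^1$ curves in $\St$ from $z_0$ to $z_1$. On $\A$ we define
\begin{gather*}
\Ee(u,m)\coloneqq\frac12\int_\Omega Q_W(Eu-\Lambda(m))\dd x,\qquad
\Ea(u,m)\coloneqq\int_\Omega\kappa(m)\,|m\cdot(Eu)m|^\beta\dd x,\\
\Em(m)\coloneqq2\int_{J_m}d_\Phi(m^+,m^-)\dd\haus .
\end{gather*}
The factor $2$ comes from Young's inequality. It is missing in the first arXiv version of \cite{BF}, whose statements we read with the present normalization.

Let $\Theta\subset\R^M$ be the simplex with vertices $e_1,\dots,e_M$. For $\theta\in\Theta$ set $m_\theta\coloneqq\sum_i\theta_ib_i$ and $\Lambda_\theta\coloneqq\sum_i\theta_i\Lambda(b_i)$. For $(u,m)\in\X$ with $u\in\UU$, and with $\inf\emptyset=+\infty$, we define
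\begin{equation}\label{eq:Erel}
\Er(u,m)\coloneqq\inf\Big\{\frac12\int_\Omega Q_W(Eu-\Lambda_\theta)\dd x:\ \theta\in L^\infty(\Omega;\Theta),\ m_\theta=m\Big\}.
\end{equation}
Finally, for $z,\nu\in\St$ and $G\in GL_+(3)$, let
\begin{equation}\label{eq:V}
V(z,G)\coloneqq W(G^{-1})\det G+\Phi(G^{-\top}z),\qquad
\Phi_\nu(z)\coloneqq\min_{c\in\Rt,\ c\cdot\nu>-1}V(z,I+c\otimes\nu).
\end{equation}
By (W5), the sublevel sets of $W/\det$ are compact in $GL_+(3)$. Hence the minimum is attained and is continuous in $(z,\nu)$. Taking $c=0$ gives $\Phi_\nu\le\Phi$.

\subsection{Main results}

\begin{theorem}[Compactness]\label{thm:comp}
Let $\beta>0$.
\begin{enumerate}[label=(\roman*)]
\item Every sequence $(y_\e,m_\e)\in\A_\e$ with $\e\to0^+$ and bounded energy has a subsequence converging in $\X$. If it converges to $(u,m)$, then $u\in\UU$ and
\begin{equation}\label{eq:conv1}
y_\e\to\id\ \text{ in }W^{1,p}(\Omega;\Rt),\qquad \e^{-1}(y_\e-\id)\wk u\ \text{ in }W^{1,2}(\Omega;\Rt).
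\end{equation}
\item If moreover $\beta\le2$, then $(u,m)\in\A$ and
\begin{equation}\label{eq:conv2}
\chi_{\Omega^{y_\e}}m_\e\to\chi_\Omega m\ \text{ in }L^1(\Rt;\Rt),\qquad m_\e\circ y_\e\to m\ \text{ in }L^1(\Omega;\Rt).
\end{equation}
\item If $\beta>2$ and $d=0$, there is a sequence with bounded energy such that no subsequence of $m_\e\circ y_\e$ converges in $L^1(\Omega;\Rt)$.
\end{enumerate}
\end{theorem}

The convergences \eqref{eq:conv1}--\eqref{eq:conv2} are those of \cite{BF}. For $\beta\le2$, therefore, $\Gamma$-convergence in $\X$ is the same as $\Gamma$-convergence in the sense of that paper.

\begin{theorem}[Subcritical regime]\label{thm:sub}
Let $0<\beta<2$ and assume {\rm($\Phi$3)}. Then $\E_\e$ $\Gamma$-converges to $\Ee+\Ea+\Em$.
\end{theorem}

Part (iii) of the next theorem uses two more conditions, in which $\omega$ is a modulus of continuity.
\begin{enumerate}
\item[(W6)] $W(GA)\le W(A)+\omega(|G-I|)(1+W(A))$ for all $A\in GL_+(3)$ and all $G$ near $I$.
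\item[($\Phi$4)] $\Phi(tz)\le(1+\omega(|t-1|))\Phi(z)$ for all $z\in\Rt$ and all $t$ near $1$.
\end{enumerate}
The first follows from Ball's condition $|DW(A)A^\top|\le C(1+W(A))$, see \cite{ball}. The second holds for \eqref{eq:examples} and implies ($\Phi$3) with $\kappa=0$.

\begin{theorem}[Critical regime]\label{thm:crit}
Let $\beta=2$.
\begin{enumerate}[label=(\roman*)]
\item Assume {\rm($\Phi$3)}. Then $\E'=\E''=+\infty$ outside $\A$, and there is $c>0$ such that, at every $(u,m)\in\A$,
\[
\Ee+\Ea+c\,\haus(J_m)\le\E'\le\E''\le\Ee+\Ea+2\int_{J_m}d_{\Phi_{\nu_m}}(m^+,m^-)\dd\haus .
\]
\item For $i\ne j$ we have $d_{\Phi_\nu}(b_i,b_j)<d_\Phi(b_i,b_j)$ for all $\nu\in\St$ outside one great circle.
\item Assume {\rm(W6)} and {\rm($\Phi$4)}. Every sequence $\e\to0^+$ has a subsequence along which $\E_\e$ $\Gamma$-converges. On $\A$ the limit has the form $\Ee(u,m)+\mathcal S(m)$, with $\mathcal S$ independent of $u$.
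\end{enumerate}
\end{theorem}

\begin{theorem}[Supercritical regime]\label{thm:super}
Let $\beta>2$ and assume {\rm($\Phi$3)} with $\kappa=0$. Then $\E_\e$ $\Gamma$-converges to $\Er$.
\end{theorem}

For the uniaxial density, $\Er(u,m)=\frac12\int_\Omega Q_W(Eu-\Lambda(a_1))\dd x$ if $m$ takes values in the segment $[-a_1,a_1]$, and $\Er(u,m)=+\infty$ otherwise.

We say that \emph{decoupling holds} if the conclusions of \cite[Theorems 2.1 and 2.2]{BF} are true. That is, sequences with bounded energy have subsequences converging to an element of $\A$ in the sense of \eqref{eq:conv1}--\eqref{eq:conv2}, and the $\Gamma$-limit is $\Ee+\Em$.

\begin{corollary}[Optimal range]\label{cor:range}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Phi$ vanishes along the easy axes, then decoupling holds if and only if $\beta<2$.
\item If $\Phi$ is $C^{1,1}$ near $\B$, then decoupling holds for $\beta<2$. If $d=0$, it fails for every $\beta\ge2$, whatever $W$ and $\Phi$ are.
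\item Decoupling holds for all $\Phi$ satisfying {\rm($\Phi$1)--($\Phi$2)} if and only if $\beta\le1$.
\end{enumerate}
\end{corollary}

We now add the magnetic fields. Let $\Pi$ be the orthogonal projection of $L^2(\Rt;\Rt)$ onto curl-free fields, so that the stray field generated by $\zeta$ is $-\Pi\zeta$. Given $\lambda\ge0$ and $f\in L^1(\Rt;\Rt)$, set
\[
\mathcal K(y,m)\coloneqq\lambda\big\|\Pi(\chi_{\Omega^y}\,m\det Dy^{-1})\big\|_{L^2}^2-\int_{\Omega^y}f\cdot m\dd\xi,\qquad\mathcal G_\e\coloneqq\E_\e+\mathcal K,
\]
where $\det Dy^{-1}=(1/\det Dy)\circ y^{-1}$.

\begin{corollary}[Convergence of almost minimizers]\label{cor:min}
Under the assumptions of Theorem \ref{thm:sub} or Theorem \ref{thm:super}, let $\E$ be the corresponding limit. Then $\mathcal G_\e$ $\Gamma$-converges to $\mathcal G(u,m)\coloneqq\E(u,m)+\mathcal K(\id,m)$, and $\inf\mathcal G_\e\to\min\mathcal G$. If $\mathcal G_\e(y_\e,m_\e)-\inf\mathcal G_\e\to0$, then a subsequence of $(y_\e,m_\e)$ converges in $\X$ to a minimizer of $\mathcal G$.
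\end{corollary}

\section{Preliminary results}\label{sec:prelim}

\subsection{The deformed configuration}\label{sub:image}
Since $p>2$, a map $y\in\mathcal Y$ is continuous on the boundary of a generic smooth subdomain $U\subset\subset\Omega$. The set $\Omega^y$ is the union of the open sets $\{\xi\notin y(\partial U):\deg(y,U,\xi)\ne0\}$ over such subdomains; see \cite{BHM} for details. Orientation-preserving bi-Lipschitz maps belong to $\mathcal Y$, and for them $\Omega^y=y(\Omega)$.

\begin{proposition}[Change of variables]\label{prop:image}
Let $g\colon\Rt\to[0,+\infty]$ denote an arbitrary Borel function.
\begin{enumerate}[label=(\roman*)]
\item If $y\in\mathcal Y$, then $\int_{\Omega^y}g\dd\xi=\int_\Omega g\circ y\,\det Dy\dd x$.
\item Let $y_\e\in\mathcal Y$ converge to $\id$ in $W^{1,p}$, and let $U'\subset\subset U\subset\Omega$ be open. For small $\e$ we have $U'\subset\Omega^{y_\e}$ and $\int_{U'}g\dd\xi\le\int_Ug\circ y_\e\det Dy_\e\dd x$.
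\end{enumerate}
\end{proposition}
\begin{proof}
By \cite[Lemma 5.18]{BHM}, the topological and the geometric image agree up to a null set, so (i) is the area formula. For (ii), by covering it suffices to consider concentric balls $B'\subset\subset B\subset\subset U$, and to show that $B'$ lies in the topological image of $B$ for small $\e$. By the theorems of Fubini and Morrey, any subsequence has a further one converging uniformly to $\id$ on a generic sphere between $\partial B'$ and $\partial B$. The corresponding degree is then eventually $1$ on $B'$; compare \cite[Lemmas 2.24 and 3.6]{BHM}.
\end{proof}

\subsection{Geodesic distances}
The first lemma is the classical argument of \cite{baldo,ABV}. We include it because we need potentials that vanish on open sets.

\begin{lemma}[Modica--Mortola bound]\label{lem:MM}
Let $U\subset\Rt$ be bounded and open. Let $\Psi\ge0$ be continuous on $\St$, with $d_\Psi(b_i,b_j)>0$ for $i\ne j$. Suppose that $n_\e\in W^{1,2}(U;\St)$ satisfy $n_\e\wk n$ in $L^2$, $\dist(n_\e;\B)\to0$ in $L^1$, and
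\[
L\coloneqq\liminf_{\e\to0^+}\int_U\big(\delta^{-1}\Psi(n_\e)+\delta|Dn_\e|^2\big)\dd x<+\infty .
\]
Then $n\in BV(U;\B)$ and $2\int_{J_n}d_\Psi(n^+,n^-)\dd\haus\le L$.
\end{lemma}
\begin{proof}
We may assume that $L$ is a limit. The functions $f_i\coloneqq d_\Psi(\cdot,b_i)$ are Lipschitz, and
\[
2|D(f_i\circ n_\e)|\le2\sqrt{\Psi(n_\e)}|Dn_\e|\le\delta^{-1}\Psi(n_\e)+\delta|Dn_\e|^2 .
\]
Along a subsequence, all $f_i\circ n_\e$ therefore converge almost everywhere to $BV$ functions, and $\dist(n_\e;\B)\to0$ almost everywhere. Since $(f_1,\dots,f_M)$ is injective on $\B$, we get $n_\e\to n$ almost everywhere and $n\in BV(U;\B)$. For disjoint open sets $U_1,\dots,U_M\subset U$, lower semicontinuity gives $2\sum_i|D(f_i\circ n)|(U_i)\le L$. Take the supremum over such families and use $\max_i|f_i(n^+)-f_i(n^-)|=d_\Psi(n^+,n^-)$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\Phi^\tau\coloneqq\max\{\Phi-\tau,0\}$. For $i\neq j$ we have $d_{\Phi^\tau}(b_i,b_j)\to d_\Phi(b_i,b_j)>0$ as $\tau\to0^+$.
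\end{lemma}
\begin{proof}
Positivity holds because the wells are isolated. Take disjoint closed spherical caps of radius $r$ about the wells, and let $c_r>0$ be the infimum of $\Phi$ on the rest of $\St$. Follow a curve from $b_i$ to $b_j$. Whenever it meets a cap, replace its portion up to the last visit to that cap by an arc of length at most $2r$. This happens at most $M$ times, and $\Phi^\tau\ge(1-\tau/c_r)\Phi$ on the portions retained. Thus, for $\tau<c_r$,
\[
d_{\Phi^\tau}(b_i,b_j)\le d_\Phi(b_i,b_j)\le(1-\tau/c_r)^{-1/2}d_{\Phi^\tau}(b_i,b_j)+2Mr\max_{\St}\sqrt\Phi .
\]
Let $\tau\to0^+$ and then $r\to0^+$.
\end{proof}

\subsection{Density results}
We call $m\colon\Rt\to\B$ \emph{polyhedral} if it is constant on each component of the complement of finitely many planes, each of which meets $\partial\Omega$ in an $\haus$-null set.

\begin{proposition}[Polyhedral partitions]\label{prop:poly}
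Let $m\in BV(\Omega;\B)$. There are polyhedral maps $m_k\to m$ in $L^1(\Omega;\Rt)$ such that
\[
\limsup_{k\to\infty}\int_{J_{m_k}\cap\Omega}\sigma(m_k^+,m_k^-,\nu_{m_k})\dd\haus\le\int_{J_m}\sigma(m^+,m^-,\nu_m)\dd\haus
\]
for every bounded upper semicontinuous $\sigma\ge0$ with $\sigma(z,z',\nu)=\sigma(z',z,-\nu)$.
\end{proposition}
\begin{proof}
This is the theorem of Braides, Conti, and Garroni \cite[Section 2]{BCG}, applied in $\Rt$ to an extension of $m$ with $|Dm|(\partial\Omega)=0$. It gives convergence of the integrals over $\overline\Omega$ for continuous $\sigma$. A small generic translation ensures our condition on the planes. An upper semicontinuous $\sigma$ is a decreasing limit of continuous ones.
\end{proof}

\begin{lemma}[Regular displacements]\label{lem:reg}
The maps $u\in\UU\cap W^{1,\infty}\cap C^2(\Omega;\Rt)$ with $\rho|D^2u|$ bounded are dense in $\UU$ for the $W^{1,2}$ norm.
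\end{lemma}
\begin{proof}
Lipschitz maps are dense in $\UU$ by \cite[Proposition A.2]{ADD}, so let $u\in\UU$ be Lipschitz. Let $\tilde\rho\in C^\infty(\Omega)$ be comparable to $\rho$, with $|D\tilde\rho|+\rho|D^2\tilde\rho|\le C$, see \cite[Chapter VI]{stein}. With a standard mollifier $\varrho$ and small $s>0$, put $u_s(x)\coloneqq\int u(x+s\tilde\rho(x)h)\varrho(h)\dd h$. Then $|u_s-u|\le Cs\rho$, so the trace is unchanged, and
\[
Du_s(x)=\int Du(x+s\tilde\rho(x)h)\big(I+s\,h\otimes D\tilde\rho(x)\big)\varrho(h)\dd h .
\]
This is bounded and tends to $Du(x)$ at Lebesgue points. Substituting $\xi=x+s\tilde\rho(x)h$ and differentiating the kernel gives $|D^2u_s|\le C_s/\rho$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Given $(y_\e,m_\e)\in\A_\e$, we write
\[
u_\e\coloneqq\frac{y_\e-\id}\e,\quad F_\e\coloneqq Dy_\e,\quad\mu_\e\coloneqq m_\e\circ y_\e,\quad A_\e\coloneqq\Lambda_\e^{-1}(\mu_\e)F_\e,\quad Z_\e^\eta\coloneqq\{|F_\e-I|>\eta\}.
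\]
Note that
\begin{equation}\label{eq:K}
A_\e=I+\e K_\e\quad\text{with}\quad K_\e\coloneqq\Lambda_\e^{-1}(\mu_\e)\big(Du_\e-\Lambda(\mu_\e)\big).
\end{equation}
By Proposition \ref{prop:image}(i), $\E_\e(y_\e,m_\e)=\pi_\e(\Omega)$ for the measure
\[
\pi_\e(U)\coloneqq\int_U\Big(\e^{-2}W(A_\e)+\big(\delta^{-1}\Phi(F_\e^\top\mu_\e)+\delta|Dm_\e|^2\circ y_\e\big)\det F_\e\Big)\dd x .
\]

\subsection{Compactness result}
The estimates on the deformations follow \cite{DNP,AKM,BF}.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Let $\beta>0$, and let $(y_\e,m_\e)$ have bounded energy.
\begin{enumerate}[label=(\roman*)]
\item $u_\e$ is bounded in $W^{1,2}$, $y_\e\to\id$ in $W^{1,p}$, and $(\det F_\e)^{\pm1}\to1$ in $L^1(\Omega)$.
\item $\int_{Z_\e^\eta}(1+\det F_\e+W(A_\e))\dd x\le C_\eta\e^2$ for every $\eta>0$.
\item $\int_\Omega\dist(\mu_\e;\B)\dd x\to0$ and $\int_{\Omega^{y_\e}}\dist(m_\e;\B)\dd\xi\to0$.
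\item If $\mu_\e\wks m$, then $\chi_{\Omega^{y_\e}}m_\e\wk\chi_\Omega m$ in $L^2$ and $\liminf\mathcal K(y_\e,m_\e)\ge\mathcal K(\id,m)$. If also $|m|=1$ almost everywhere, then \eqref{eq:conv2} holds and $\mathcal K(y_\e,m_\e)\to\mathcal K(\id,m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|F_\e-A_\e|\le C\e|A_\e|$, and $\det F_\e/\det A_\e\to1$ uniformly. So (W5) gives
\begin{gather}
\dist^2(F_\e;SO(3))+\dist^p(F_\e;SO(3))\le C(W(A_\e)+\e^2),\label{eq:dist}\\
\det F_\e+1/\det F_\e\le C(1+W(A_\e)).\label{eq:det}
\end{gather}
Also, $\int_\Omega W(A_\e)\dd x\le C\e^2$. The rigidity estimate \cite[Theorem 3.1]{FJM} and the boundary condition imply, by \cite[Proposition 3.4]{DNP} and Poincar\'e's inequality, that
\[
\|y_\e-\id\|_{W^{1,2}}^2\le C\int_\Omega\dist^2(F_\e;SO(3))\dd x+C\e^2\le C\e^2 .
\]
Since $|F-I|^p\le C(|F-I|^2+\dist^p(F;SO(3)))$, we get $y_\e\to\id$ in $W^{1,p}$. The functions $(\det F_\e)^{\pm1}$ converge to $1$ in measure and are equi-integrable by \eqref{eq:det}. This proves (i). Claim (ii) follows from Chebyshev's inequality and \eqref{eq:det}.

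Next, $\Phi(F_\e^\top\mu_\e)\det F_\e\to0$ in $L^1$ and $F_\e\to I$ in measure. Hence $\Phi(\mu_\e)\to0$ in measure, and so does $\dist(\mu_\e;\B)$. With (i) and a change of variables, this gives (iii).

For (iv), let $\bar m_\e\coloneqq\chi_{\Omega^{y_\e}}m_\e$ and $\zeta_\e\coloneqq\bar m_\e\det Dy_\e^{-1}$. For $\psi\in C_{\rm c}(\Rt;\Rt)$, both
\[
\int_{\Rt}\bar m_\e\cdot\psi\dd\xi=\int_\Omega\mu_\e\cdot\psi(y_\e)\det F_\e\dd x\quad\text{and}\quad\int_{\Rt}\zeta_\e\cdot\psi\dd\xi=\int_\Omega\mu_\e\cdot\psi(y_\e)\dd x
\]
tend to $\int_\Omega m\cdot\psi\dd x$. The squared $L^2$ norms of $\bar m_\e$ and $\zeta_\e$ are $\int_\Omega(\det F_\e)^{\pm1}\dd x$, and tend to $\leb(\Omega)$. So both converge to $\chi_\Omega m$ weakly in $L^2$, and $\bar m_\e$ also weakly-$*$ in $L^\infty$. If $|m|=1$, the norms converge, so $\bar m_\e$, $\zeta_\e$, and $\mu_\e$ converge strongly in $L^2$. As $\leb(\Omega^{y_\e})$ is bounded, all claims follow.
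\end{proof}

\begin{proof}[Proof of claims (i) and (ii) of Theorem \ref{thm:comp}]
Claim (i) follows from Lemma \ref{lem:apriori}(i). Let $\beta\le2$. By Lemma \ref{lem:trunc}, $d_{\Phi^\tau}$ separates the wells for small $\tau>0$. Given such a $\tau$, choose $\eta>0$ with $|\Phi(F^\top z)-\Phi(z)|\le\tau$ for $z\in\St$ and $|F-I|\le\eta$. Then
\[
\Phi^\tau(\mu_\e)\le\Phi(F_\e^\top\mu_\e)+C\chi_{Z_\e^\eta}\quad\text{in }\Omega .
\]
For open sets $U'\subset\subset U\subset\Omega$ and small $\e$, Proposition \ref{prop:image}(ii) gives
\[
\int_{U'}\big(\delta^{-1}\Phi^\tau(m_\e)+\delta|Dm_\e|^2\big)\dd\xi\le\pi_\e(U)+\frac C\delta\int_{U\cap Z_\e^\eta}\det F_\e\dd x .
\]
By Lemma \ref{lem:apriori}(ii), the last term is at most $C_\eta\e^{2-\beta}$, hence bounded. By Lemma \ref{lem:apriori}(iii)--(iv), we can apply Lemma \ref{lem:MM} to $m_\e$ on $U'$. Letting $U'$ exhaust $U$, we find that $m$ is $\B$-valued, locally of bounded variation, and
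\begin{equation}\label{eq:key}
2\int_{J_m\cap U}d_{\Phi^\tau}(m^+,m^-)\dd\haus\le\liminf_{\e\to0^+}\Big(\pi_\e(U)+\frac C\delta\int_{U\cap Z_\e^\eta}\det F_\e\dd x\Big).
\end{equation}
The choice $U=\Omega$ gives $m\in BV(\Omega;\B)$. Lemma \ref{lem:apriori}(iv) gives \eqref{eq:conv2}.
\end{proof}

Claim (iii) is proved in Subsection \ref{sub:super}.

\subsection{Lower bounds}

\begin{proposition}[Lower bounds]\label{prop:lower}
For every $\beta>0$ we have $\E'\ge\Er$. Assume {\rm($\Phi$3)}. Then $\E'\ge\Ee+\Ea+\Em$ if $\beta<2$, and $\E'\ge\Ee+\Ea+c\,\haus(J_m)$ with a constant $c>0$ if $\beta=2$.
\end{proposition}
\begin{proof}
Consider a sequence converging to $(u,m)$ whose energies have a finite limit. We may assume that $\pi_\e\wks\pi$ as measures in $\Omega$.

\emph{Step 1 (Elastic energy).} Let $\theta_\e(x)\coloneqq e_i$, where $i$ is the first index minimizing $|\mu_\e(x)-b_i|$. We may assume $\theta_\e\wks\theta\in L^\infty(\Omega;\Theta)$. By Lemma \ref{lem:apriori}(iii), $m=m_\theta$ and $\Lambda(\mu_\e)\wks\Lambda_\theta$. Hence $K_\e\wk Du-\Lambda_\theta$ in $L^2$ by \eqref{eq:K}. The sets $\Omega_\e\coloneqq\{|Du_\e|\le\e^{-1/4}\}$ satisfy $\leb(\Omega\setminus\Omega_\e)\to0$. By Taylor's formula, $\e^{-2}W(A_\e)\ge\frac12Q_W(K_\e)-o(1)|K_\e|^2$ uniformly on $\Omega_\e$. Since $\chi_{\Omega_\e}K_\e$ has the same weak limit as $K_\e$, convexity yields
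\begin{equation}\label{eq:lbel}
\liminf_{\e\to0^+}\frac1{\e^2}\int_UW(A_\e)\dd x\ge\frac12\int_UQ_W(Eu-\Lambda_\theta)\dd x\quad\text{for open }U\subset\Omega .
\end{equation}
This proves $\E'\ge\Er$. From now on $\beta\le2$, so that $(u,m)\in\A$, $\mu_\e\to m$ in $L^1$, and $\Lambda_\theta=\Lambda(m)$.

\emph{Step 2 (Anisotropy energy in the bulk).} We claim that
\begin{equation}\label{eq:lban}
\liminf_{\e\to0^+}\frac1\delta\int_U\Phi(F_\e^\top\mu_\e)\det F_\e\dd x\ge\int_U\kappa(m)|m\cdot(Eu)m|^\beta\dd x .
\end{equation}
As $\kappa=0$ for $\beta\le1$, let $1<\beta\le2$. Choose $r_\e\to0$ so slowly that $\Omega_\e'\coloneqq\Omega_\e\cap\{|\mu_\e-m|\le r_\e\}$ still satisfies $\leb(\Omega\setminus\Omega_\e')\to0$. Then
\[
t_\e\coloneqq\chi_{\Omega_\e'}\frac{|F_\e^\top\mu_\e|-1}\e=\chi_{\Omega'_\e}\,\mu_\e\cdot(Du_\e)\mu_\e+O(\e^{1/2})\wk m\cdot(Eu)m\quad\text{in }L^2(\Omega).
\]
On $\Omega_\e'$, both $F_\e^\top\mu_\e-m$ and $\det F_\e-1$ tend to zero uniformly. So ($\Phi$3) gives $\delta^{-1}\Phi(F_\e^\top\mu_\e)\det F_\e\ge(\kappa(m)-o(1))|t_\e|^\beta$, and \eqref{eq:lban} follows by convexity.

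For balls $B\subset\subset\Omega$ we have $\pi(\overline B)\ge\limsup\pi_\e(B)$. By differentiation of measures, \eqref{eq:lbel}--\eqref{eq:lban} show that the absolutely continuous part of $\pi$ has mass at least $\Ee+\Ea$. Since $\leb(J_m)=0$,
\begin{equation}\label{eq:split}
\lim_{\e\to0^+}\E_\e(y_\e,m_\e)\ge\pi(\Omega)\ge\Ee(u,m)+\Ea(u,m)+\pi(J_m).
\end{equation}

\emph{Step 3 (Walls).} If $\beta<2$, the last term in \eqref{eq:key} tends to zero. Thus $2\int_{J_m\cap B}d_{\Phi^\tau}(m^+,m^-)\dd\haus\le\pi(\overline B)$ for all balls $B\subset\subset\Omega$. Differentiating with respect to the restriction of $\haus$ to $J_m$, and using Lemma \ref{lem:trunc}, we get $\pi(J_m)\ge\Em(m)$.

If $\beta=2$, we fix $\tau$ and $\eta$ in \eqref{eq:key}. The rigidity estimate has the same constant on all balls. By \eqref{eq:dist}, it provides $R_\e\in SO(3)$ with
\[
\int_B|F_\e-R_\e|^2\dd x\le C\e^2\big(\pi_\e(B)+\leb(B)\big).
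\]
For fixed $B$ we have $R_\e\to I$, so $|F_\e-R_\e|>\eta/2$ on $Z_\e^\eta$ for small $\e$. Chebyshev's inequality and \eqref{eq:det} give
\[
\frac1{\e^2}\int_{B\cap Z_\e^\eta}\det F_\e\dd x\le C\big(\pi_\e(B)+\leb(B)\big),
\]
with $C$ independent of $B$ and of the sequence. Now \eqref{eq:key} yields $\haus(J_m\cap B)\le C(\pi(\overline B)+\leb(B))$. Differentiation gives $\pi(J_m)\ge c\,\haus(J_m)$. In both cases we conclude by \eqref{eq:split}.
\end{proof}

\subsection{Upper bounds}
We first build the walls without macroscopic displacement, and add the displacement afterwards.

\begin{definition}[Wall family]
A wall family for $m\in BV(\Omega;\B)$ consists of $C^1$ diffeomorphisms $w_\e$ of $\Rt$, maps $n_\e\in W^{1,2}(\Omega;\St)$, and Borel sets $N_\e\subset\Omega$, defined for small $\e$, such that
\[
\leb(N_\e)\le C\delta,\qquad|w_\e-\id|\le C\delta,\qquad w_\e=\id\text{ on }\Rt\setminus N_\e,\qquad n_\e=m\text{ on }\Omega\setminus N_\e,
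\]
and $Dw_\e$ takes values in a fixed compact subset of $GL_+(3)$. If $\beta<2$, we require $w_\e=\id$. The cost of the family is
\begin{equation}\label{eq:cost}
\limsup_{\e\to0^+}\int_\Omega\Big(\frac1{\e^2}W(Dw_\e)+\frac1\delta\Phi\big((Dw_\e)^\top n_\e\circ w_\e\big)\det Dw_\e+\delta|Dn_\e|^2\Big)\dd x .
\end{equation}
\end{definition}

In this subsection we assume one of the following:
\begin{enumerate}
\item[(H)] ($\Phi$3) holds, with $\kappa=0$ if $\beta>2$, and $u\in\UU$ is arbitrary;
\item[(H$_0$)] $d=0$ and $u=0$. Here ($\Phi$3) is not required, and we set $\Ea(0,m)\coloneqq0$.
\end{enumerate}

\begin{lemma}[Adding the displacement]\label{lem:add}
If $m$ has a wall family of cost $L<+\infty$, then $\E''(u,m)\le\Ee(u,m)+\Ea(u,m)+L$.
\end{lemma}
\begin{proof}
Assume (H). Since $\Ee+\Ea$ is continuous in $u\in W^{1,2}$ and $\E''$ is lower semicontinuous, we may take $u$ as in Lemma \ref{lem:reg}. We enlarge $N_\e$ so that it contains $\Omega\cap\{\rho<2\delta\}$.

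\emph{Step 1 (Construction).} Let $b\in\B$. Since $v_b\cdot b=1$, the implicit function theorem gives a smooth function $t_b$, defined near $I$, such that
\[
\hat b(F)\coloneqq F^{-\top}(b+t_b(F)v_b)\in\St,\qquad t_b(I+G)=b\cdot Gb+O(|G|^2).
\]
Take $\psi_b\in C^\infty(\Rt)$ equal to $1$ at $b$ and to $0$ at the other wells. Let $\vartheta_\e\coloneqq\min\{\max\{\rho/\delta-1,0\},1\}$, and set
\[
r_\e\coloneqq\vartheta_\e\sum_{b\in\B}\psi_b(n_\e)\big(\hat b(I+\e Du)-b\big),\qquad\tilde n_\e\coloneqq\frac{n_\e+r_\e}{|n_\e+r_\e|}.
\]
Then $|r_\e|\le C\e$ and $|Dr_\e|\le C\e(|Dn_\e|+\rho^{-1}\chi_{\{\rho>\delta\}})$. As $\int_{\Omega\cap\{\rho>\delta\}}\rho^{-2}\dd x\le C/\delta$, we get
\begin{equation}\label{eq:exch}
\delta^{1/2}\|D\tilde n_\e\|_{L^2}\le(1+C\e)\,\delta^{1/2}\|Dn_\e\|_{L^2}+C\e .
\end{equation}
For small $\e$ the map $g_\e\coloneqq\id+\e u$ is bi-Lipschitz and preserves orientation. The map $w_\e$ sends $\Omega$ onto itself and fixes $\partial\Omega$. Therefore
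\[
y_\e\coloneqq g_\e\circ w_\e,\qquad m_\e\coloneqq\tilde n_\e\circ g_\e^{-1}
\]
define an element of $\A_\e$. We have $u_\e=\e^{-1}(w_\e-\id)+u\circ w_\e\to u$ uniformly, because $w_\e=\id$ or $\delta\le\e^2$. Also $\mu_\e=\tilde n_\e\circ w_\e\to m$ in measure.

\emph{Step 2 (Energy).} Almost everywhere on $\{m=b\}\setminus N_\e$ we have $F_\e=I+\e Du$ and $\mu_\e=\hat b(F_\e)$, so that $F_\e^\top\mu_\e=b+t_b(F_\e)v_b$. By \eqref{eq:K} and ($\Phi$3), uniformly on this set,
\[
\e^{-2}W(A_\e)=\tfrac12Q_W(Eu-\Lambda(b))+o(1),\qquad\delta^{-1}\Phi(F_\e^\top\mu_\e)\det F_\e=\kappa(b)|b\cdot(Eu)b|^\beta+o(1).
\]
On $N_\e$, both $F_\e$ and $A_\e$ equal $Dw_\e+O(\e)$, and $\mu_\e=n_\e\circ w_\e+O(\e)$. By uniform continuity, the anisotropy energy on $N_\e$ differs from the second term in \eqref{eq:cost} by $o(1)\leb(N_\e)/\delta=o(1)$. If $\beta\ge2$, the elastic energy on $N_\e$ differs from the first term by $o(1)\leb(N_\e)/\e^2=o(1)$. If $\beta<2$, it is at most $C\leb(N_\e)$, because $A_\e=I+O(\e)$. Finally, the exchange energy is at most $(1+C\e)\delta\|D\tilde n_\e\|_{L^2}^2$, and we use \eqref{eq:exch}.

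Under (H$_0$), the same proof applies with $\tilde n_\e\coloneqq n_\e$, and the anisotropy energy vanishes outside $N_\e$.
\end{proof}

We will use twice the following fact. A $C^1$ map of $\Rt$ with positive Jacobian, equal to the identity outside a compact set, is a diffeomorphism. Indeed, it is a proper local diffeomorphism, hence a covering.

The next lemma is the reason why walls are free for $\beta>2$. It uses a laminate in which one phase turns the given magnetization into an easy direction, while the other has almost no deformed volume.

\begin{lemma}[Removing the anisotropy energy]\label{lem:squeeze}
Let $Y\coloneqq(0,1)^3$, $z\in\St$, and $\eta>0$. There is a smooth diffeomorphism $w$ of $\Rt$, equal to the identity outside a compact subset of $Y$, with
\[
\int_Y\Phi\big((Dw)^\top z\big)\det Dw\dd x<\eta .
\]
\end{lemma}
\begin{proof}
If $z\in\B$, take $w=\id$. Otherwise, since $M\ge2$, some $b\in\B$ is not parallel to $z$. Then $z$ and $a\coloneqq b-z$ are linearly independent, and we choose $c$ with $c\cdot z=c\cdot a=1$. For $F=I+t\,c\otimes a$ we have
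\[
\Phi(F^\top z)\det F=(1+t)\,\Phi(z+ta)\eqqcolon g(t),\qquad g(1)=g(-1)=0 .
\]
Smoothing a triangular wave and slightly reducing its amplitude, we find a smooth $1$-periodic $s$ with $\max|s'|<1$ and $\int_0^1g(s')\dd t<\eta/2$. For $\vartheta\in C_{\rm c}^\infty(Y;[0,1])$ let
\[
w_k(x)\coloneqq x+k^{-1}\vartheta(x)\,s(k\,a\cdot x)\,c .
\]
Then $Dw_k=I+\vartheta s'(k\,a\cdot x)\,c\otimes a+O(1/k)$ has positive determinant for large $k$, so $w_k$ is a diffeomorphism. As $k\to\infty$, the integral in the statement tends to $\int_Y\int_0^1g(\vartheta(x)s'(t))\dd t\dd x$. This is less than $\eta$ if $\vartheta=1$ on most of $Y$.
\end{proof}

\begin{proposition}[Upper bounds]\label{prop:upper}
Assume {\rm(H)} or {\rm(H$_0$)}. Let $\sigma(z,z',\nu)$ equal $2d_\Phi(z,z')$ if $\beta<2$, $2d_{\Phi_\nu}(z,z')$ if $\beta=2$, and $0$ if $\beta>2$. Then, for all $m\in BV(\Omega;\B)$,
\[
\E''(u,m)\le\Ee(u,m)+\Ea(u,m)+\int_{J_m}\sigma(m^+,m^-,\nu_m)\dd\haus .
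\]
\end{proposition}
\begin{proof}
The function $\sigma$ is bounded, symmetric in $(z,z')$, and even in $\nu$. It is upper semicontinuous in $\nu$, being an infimum of continuous functions. Also, $\Ee+\Ea$ is continuous under $L^1$ convergence of $\B$-valued maps. By Proposition \ref{prop:poly} and the lower semicontinuity of $\E''$, we may assume that $m$ is polyhedral. By Lemma \ref{lem:add}, it suffices to find wall families whose cost exceeds $\int_{J_m\cap\Omega}\sigma\dd\haus$ by an arbitrarily small amount. Fix $\eta\in(0,1)$.

\emph{Step 1 (Profiles).} Let $\beta\le2$, $z^\pm\in\B$, and $\nu\in\St$. We construct $T>0$, a Lipschitz curve $\gamma\colon\R\to\St$ with $\gamma(s)=z^\pm$ for $\pm s\ge T$, and $\varphi\in C^1_{\rm c}((-T,T);\Rt)$ with $\varphi'\cdot\nu>-1$, such that
\begin{equation}\label{eq:profile}
\int_\R\big(V(\gamma,I+\varphi'\otimes\nu)+|\gamma'|^2\big)\dd s<\sigma(z^+,z^-,\nu)+\eta .
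\end{equation}
For $\beta<2$ we will have $\varphi=0$.

There are a $C^1$ curve $\gamma_0\colon[0,1]\to\St$ from $z^-$ to $z^+$ and $c\in C_{\rm c}((0,1);\Rt)$ with $c\cdot\nu>-1$ such that $V_0\coloneqq V(\gamma_0,I+c\otimes\nu)$ satisfies
\[
2\int_0^1\sqrt{V_0}\,|\gamma_0'|\dd t<\sigma(z^+,z^-,\nu)+\eta .
\]
For $\beta<2$ take $c=0$. For $\beta=2$ choose a piecewise constant $c$ that is almost optimal in \eqref{eq:V} and vanishes near the endpoints, and mollify it; the constraint on $c$ is convex. Reparametrize $\gamma_0$ and $c$ by
\[
s(t)\coloneqq\int_0^t\Big(\frac{|\gamma_0'|^2+\eta'}{V_0+\eta'}\Big)^{1/2}\dd t',
\]
and extend them by constants. The resulting pair $(\gamma,c)$ has energy
\[
\int_\R\big(V(\gamma,I+c\otimes\nu)+|\gamma'|^2\big)\dd s\le2\int_0^1\sqrt{(V_0+\eta')(|\gamma_0'|^2+\eta')}\dd t ,
\]
which is less than $\sigma(z^+,z^-,\nu)+\eta$ for small $\eta'>0$. To achieve $\int_\R c\dd s=0$, add to $c$ a bump of height $O(1/R)$ on an interval of length $R$ to the right of $s(1)$. Since $V(z^+,\cdot)$ is differentiable at $I$ and attains its minimum $0$ there, this costs $R\,o(1/R)$. For large $R$, the primitive $\varphi$ of $c$ satisfies \eqref{eq:profile}.

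\emph{Step 2 (The case $\beta\le2$).} Let $H_1,\dots,H_L$ be the distinct planes of $m$. A \emph{face} is a component of some $H_l\setminus\bigcup_{l'\ne l}H_{l'}$. For each face $P$, choose a normal $\nu_P$ and a profile $(\gamma_P,\varphi_P)$ joining the two adjacent values of $m$, with a common $T$. Let $s_P(x)$ be the signed distance of $x$ from the plane of $P$, and $x_P$ its projection on that plane.

Let $\Sigma_\e$ be the set of points within distance $(T+2)\delta$ of at least two planes. Then $\leb(\Sigma_\e\cap\Omega)\le C\delta^2$. For $x\notin\Sigma_\e$ set
\[
n_\e(x)\coloneqq\begin{cases}\gamma_P(s_P(x)/\delta)&\text{if $|s_P(x)|\le T\delta$ and $x_P\in P$ for a face $P$,}\\ m(x)&\text{otherwise.}\end{cases}
\]
This formula defines a locally $C/\delta$-Lipschitz map even on the $\delta$-neighborhood of $\Rt\setminus\Sigma_\e$. Being bounded, $n_\e$ is thus $C/\delta$-Lipschitz on $\Rt\setminus\Sigma_\e$. Its values lie on finitely many Lipschitz arcs, so they avoid a fixed open subset of $\St$. Using a stereographic projection from a point of that subset, we extend $n_\e$ to a $C/\delta$-Lipschitz map $\Rt\to\St$.

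Choose $\vartheta_P\in C_{\rm c}^\infty(P\cap\Omega;[0,1])$ and define $w_\e$ through its inverse,
\[
w_\e^{-1}(x)\coloneqq x+\delta\sum_P\vartheta_P(x_P)\,\varphi_P(s_P(x)/\delta).
\]
For small $\e$ the summands have disjoint compact supports in $\Omega\setminus\Sigma_\e$. On these supports the gradient is $I+\vartheta_P\varphi_P'\otimes\nu_P+O(\delta)$, with uniformly positive determinant. So we obtain a wall family. Since $\delta=\e^2$ or $w_\e=\id$, a change of variables turns the integral in \eqref{eq:cost} into
\[
\int_\Omega\big(\delta^{-1}V(n_\e,Dw_\e^{-1})+\delta|Dn_\e|^2\big)\dd x .
\]
The set $\Sigma_\e$ contributes $O(\delta)$. As $\haus(H_l\cap\partial\Omega)=0$, dominated convergence shows that the cost is
\[
\sum_P\int_{P\cap\Omega}\int_\R\Big(V\big(\gamma_P(s),I+\vartheta_P(x)\varphi_P'(s)\otimes\nu_P\big)+|\gamma_P'(s)|^2\Big)\dd s\dd\haus(x).
\]
We conclude by \eqref{eq:profile}, letting $\vartheta_P\to1$ and then $\eta\to0^+$.

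\emph{Step 3 (The case $\beta>2$).} Build $n_\e$ as in Step 2, from curves $\gamma_P$ traversed so slowly that $\limsup\delta\int_\Omega|Dn_\e|^2\dd x\le\eta$. Let $N_\e$ consist of the points of $\Omega$ within distance $(T+4)\delta$ of some plane. Choose $C_0$, which depends on $\eta$, such that $n_\e$ is $C_0/\delta$-Lipschitz and $\leb(N_\e)\le C_0\delta$. By Lemma \ref{lem:squeeze} and compactness, there are a finite open cover $(O_j)$ of $\St$ and diffeomorphisms $w^j$ as in that lemma with
\[
\int_Y\sup_{z\in O_j}\Phi\big((Dw^j)^\top z\big)\det Dw^j\dd x\le\eta/C_0 .
\]
Tile $\Rt$ by cubes of side $r\delta$. We take $r\in(0,\eta)$ independent of $\e$, and so small that $n_\e$ maps each cube into a single $O_j$. On each cube contained in $N_\e$, let $w_\e$ be the rescaled copy of the corresponding $w^j$, which maps the cube onto itself. Elsewhere let $w_\e\coloneqq\id$. This is a wall family.

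The first term in \eqref{eq:cost} is at most $C_\eta\delta/\e^2$, which tends to zero. The selected cubes contribute at most $\eta$ to the second term. A point of $\Omega$ outside them with $n_\e\notin\B$ lies in a cube meeting $\partial\Omega$, and hence in $\{\rho\le2r\delta\}$. These points contribute at most $Cr\le C\eta$, where $C$ depends only on $\Omega$ and $\max_{\St}\Phi$. So the cost is at most $(2+C)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} and of claim (i) of Theorem \ref{thm:crit}]
Combine Theorem \ref{thm:comp}(i)--(ii) with Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\subsection{The critical regime}

\begin{proof}[Proof of claim (ii) of Theorem \ref{thm:crit}]
As $t\to0$ we have $V(z,I+tz\otimes\nu)=\Phi(z)-tD\Phi(z)\cdot\nu+o(t)$. Thus $\Phi_\nu(z)<\Phi(z)$ whenever $D\Phi(z)\cdot\nu\ne0$.

Suppose that $d_{\Phi_\nu}(b_i,b_j)=d_\Phi(b_i,b_j)$ for three linearly independent unit vectors $\nu_1,\nu_2,\nu_3$. The continuous function $g\coloneqq\sum_l(\sqrt\Phi-\sqrt{\Phi_{\nu_l}})\ge0$ on $\St$ is positive wherever $D\Phi\ne0$. For a minimizing sequence $(\gamma_k)$ for $d_\Phi(b_i,b_j)$, the three equalities force $\int_0^1g(\gamma_k)|\gamma_k'|\dd t\to0$.

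Each $\gamma_k$ crosses a fixed small circle about $b_i$, on which $\Phi\ge2c_0>0$. By compactness, for each $\eta>0$ there is $C_\eta$ with $|D\Phi|\le\eta\sqrt\Phi+C_\eta g$ on $\St\cap\{\Phi\ge c_0\}$. Therefore
\[
c_0\le\int_{\{\Phi(\gamma_k)\ge c_0\}}|D\Phi(\gamma_k)||\gamma_k'|\dd t\le\eta\,d_\Phi(b_i,b_j)+o(1)\quad\text{as }k\to\infty .
\]
This is false for small $\eta$. So the directions of equality lie in a plane through the origin.
\end{proof}

\begin{proof}[Proof of claim (iii) of Theorem \ref{thm:crit}]
By \cite[Theorem 8.5]{dalmaso}, a subsequence $\Gamma$-converges to some $\E_0$. By claim (i), $\E_0$ is finite exactly on $\A$. Let $\Delta'$ be the support of the restriction of $\haus$ to $\Delta$. We will show that, for $(u,m)\in\A$ and $\varphi\in C_{\rm c}^\infty(\Rt\setminus\Delta';\Rt)$,
\begin{equation}\label{eq:shift}
(\E_0-\Ee)(u+\varphi,m)\le(\E_0-\Ee)(u,m).
\end{equation}
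Such maps $\varphi$ are dense among the $W^{1,2}$ maps vanishing on $\Delta$. To see this, apply Lemma \ref{lem:reg} with $d=0$ and extend to a compactly supported Lipschitz map. Then compose each component with $t\mapsto\operatorname{sign}(t)\max\{|t|-s,0\}$, for small $s>0$, and mollify. By lower semicontinuity, \eqref{eq:shift} thus holds with any $v\in\UU$ in place of $u+\varphi$. Exchanging $u$ and $v$ proves the claim.

\emph{Step 1 (Outer variation).} As in \cite{ball}, we vary the deformed configuration. Let $(y_\e,m_\e)$ be a recovery sequence for $(u,m)$. With $g_\e\coloneqq\id+\e\varphi$, set
\[
\tilde y_\e\coloneqq g_\e\circ y_\e,\qquad\tilde m_\e\circ g_\e\coloneqq\frac{(Dg_\e)^{-\top}m_\e}{|(Dg_\e)^{-\top}m_\e|}.
\]
Identity \eqref{eq:div} for $\tilde y_\e$ follows from that for $y_\e$, tested with $(\adj Dg_\e)\,\psi\circ g_\e$, and from Piola's identity. The degree is invariant under the diffeomorphism $g_\e$, so $\Omega^{\tilde y_\e}=g_\e(\Omega^{y_\e})$. For small $\e$ the boundary condition is preserved, because $\varphi$ vanishes near $\Delta'$. Hence $(\tilde y_\e,\tilde m_\e)\in\A_\e$. These states converge to $(u+\varphi,m)$, since $\tilde u_\e=u_\e+\varphi\circ y_\e$ and $\tilde\mu_\e=\mu_\e+O(\e)$.

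The vector $\tilde F_\e^\top\tilde\mu_\e$ is a scalar multiple of $F_\e^\top\mu_\e$, with factor $1+O(\e)$. Moreover, $\det Dg_\e=1+O(\e)$ and $|D\tilde m_\e|\circ g_\e\le(1+C\e)|Dm_\e|+C\e$. By ($\Phi$4), the anisotropy and exchange energies increase by at most $o(1)$.

\emph{Step 2 (Elastic energy).} We have $\tilde A_\e=(I+\e G_\e)A_\e$ with $G_\e=D\varphi\circ y_\e+O(\e)$. For fixed small $\eta>0$, (W6) and Lemma \ref{lem:apriori}(ii) give
\[
\frac1{\e^2}\int_{Z_\e^\eta}\big(W(\tilde A_\e)-W(A_\e)\big)\dd x\le C_\eta\,\omega(C\e)\to0 .
\]
Let $Y_\e\coloneqq\chi_{\Omega\setminus Z_\e^\eta}G_\e A_\e$. This is uniformly bounded and tends to $D\varphi$ in $L^2$. Outside $Z_\e^\eta$, for small $\e$,
\[
\begin{split}
\frac{W(\tilde A_\e)-W(A_\e)}{\e^2}&=\frac1\e\int_0^1DW\big(I+\e(K_\e+tY_\e)\big):Y_\e\dd t\\
&\le D^2W(I)K_\e:Y_\e+\tfrac12Q_W(Y_\e)+\omega_1(\eta)(1+|K_\e|),
\end{split}
\]
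where $\omega_1(\eta)\to0$ as $\eta\to0^+$ by (W2). Since $K_\e\wk Du-\Lambda(m)$ in $L^2$, the integral of the first two terms on the right tends to $\Ee(u+\varphi,m)-\Ee(u,m)$. Letting $\e\to0^+$ and then $\eta\to0^+$ proves \eqref{eq:shift}.
\end{proof}

\subsection{The supercritical regime}\label{sub:super}

\begin{proof}[Proof of claim (iii) of Theorem \ref{thm:comp}]
Proposition \ref{prop:upper} under (H$_0$) gives $\E''(0,m)\le\Ee(0,m)\le C$, uniformly in $m\in BV(\Omega;\B)$. Fine stripes converge weakly-$*$ to the constant $\bar m\coloneqq(b_1+b_2)/2$, so $\E''(0,\bar m)\le C$. Hence some sequence with bounded energy satisfies $\mu_\e\wks\bar m$. As $|\mu_\e|=1>|\bar m|$, no subsequence converges in $L^1$.
\end{proof}

The lamination of pairwise compatible wells in the next proof is due to Bhattacharya \cite{bhatta} and, with the stray field, to DeSimone and James \cite{DJ}.

\begin{proof}[Proof of Theorem \ref{thm:super}]
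The lower bound is in Proposition \ref{prop:lower}. We prove the upper bound with the fields included; the theorem is the case $\lambda=0$, $f=0$. Let $\mathcal G''$ be the upper $\Gamma$-limit of $\mathcal G_\e$. We show that, for all $u\in\UU$ and $\theta\in L^\infty(\Omega;\Theta)$,
\begin{equation}\label{eq:relax}
\mathcal G''(u,m_\theta)\le\mathcal I(u,\theta)\coloneqq\frac12\int_\Omega Q_W(Eu-\Lambda_\theta)\dd x+\mathcal K(\id,m_\theta).
\end{equation}
Since $\mathcal G''$ is lower semicontinuous, \eqref{eq:relax} is stable under $L^2$ convergence of $\theta$. So we may assume that $\theta$ takes finitely many values. We argue by induction on the largest number $r$ of nonzero entries of these values.

\emph{Step 1 (Pure phases).} Let $r=1$. By approximation we may assume $m_\theta\in BV(\Omega;\B)$. Then \eqref{eq:relax} follows from Proposition \ref{prop:upper} and Lemma \ref{lem:apriori}(iv).

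\emph{Step 2 (Lamination).} Let $r\ge2$. Let $U$ be a level set of $\theta$ on which $\theta_i,\theta_j>0$ for some $i\ne j$. We have
\[
\Lambda(b_i)-\Lambda(b_j)=(\alpha_1-\alpha_2)\sym\big((b_i-b_j)\otimes(b_i+b_j)\big),\qquad(b_i-b_j)\cdot(b_i+b_j)=0 .
\]
So there are $c\in\Rt$ and $\nu\in\St$ with $\sym(c\otimes\nu)=\Lambda(b_i)-\Lambda(b_j)$ and $\nu\perp b_i-b_j$; if $b_i=-b_j$, take $c=0$. Let $s$ be Lipschitz and $1$-periodic with $s'\in\{\theta_j,-\theta_i\}$. Choose $\vartheta_k\in C_{\rm c}^\infty(\Omega;[0,1])$ with $\vartheta_k\to\chi_U$ in $L^2$ and $\|D\vartheta_k\|_{L^\infty}/k\to0$. Put
\[
\psi_k(x)\coloneqq k^{-1}\vartheta_k(x)s(k\,\nu\cdot x),\qquad u^k\coloneqq u+\psi_kc,\qquad\theta^k\coloneqq\theta+\chi_Us'(k\,\nu\cdot x)(e_i-e_j).
\]
Then $u^k\in\UU$, $\theta^k$ is $\Theta$-valued with one nonzero entry fewer on $U$, and $(u^k,m_{\theta^k})\to(u,m_\theta)$ in $\X$. Since $D\psi_k-\chi_Us'(k\,\nu\cdot x)\nu\to0$ in $L^2$, we have, strongly in $L^2$,
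\[
Eu^k-\Lambda_{\theta^k}\to Eu-\Lambda_\theta,\qquad\chi_\Omega(m_{\theta^k}-m_\theta)-\curl\big(\psi_k\,(b_i-b_j)\times\nu\big)\to0 .
\]
As $\Pi$ annihilates curls, $\mathcal I(u^k,\theta^k)\to\mathcal I(u,\theta)$. The same holds if we add up these perturbations over all level sets with at least two nonzero entries. The induction hypothesis applies to the resulting pairs, and lower semicontinuity gives \eqref{eq:relax}. Taking the infimum over $\theta$ as in \eqref{eq:Erel} completes the proof.
\end{proof}

\subsection{Optimal range and convergence of almost minimizers}

\begin{proof}[Proof of Corollary \ref{cor:range}]
All assertions that decoupling holds follow from Theorems \ref{thm:comp} and \ref{thm:sub} and Remark \ref{rem:Phi3}(a).

For the failure in (i) and (ii), we use Proposition \ref{prop:upper} under (H) and (H$_0$), respectively. In both cases $\Ea=0$. If $\beta=2$, let $m$ jump from $b_1$ to $b_2$ across one plane meeting $\Omega$, with a normal as in Theorem \ref{thm:crit}(ii). Then $\E''(u,m)<\Ee(u,m)+\Em(m)$. If $\beta>2$, the same inequality holds for every nonconstant $m$, and $\E''(u,\cdot)$ is bounded on $BV(\Omega;\B)$. Compactness then fails, as in the proof of Theorem \ref{thm:comp}(iii).

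For (iii), the range $\beta\ge2$ is excluded by (i). If $1<\beta<2$, the density $\Phi(z)\coloneqq|z\times a_1|^2+\big||z|-1\big|^\beta$ satisfies ($\Phi$1)--($\Phi$3) with $\kappa=1$. By Theorem \ref{thm:sub}, the $\Gamma$-limit contains the term $\int_\Omega|a_1\cdot(Eu)a_1|^\beta\dd x$, which is not identically zero on $\UU$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
We have $\mathcal G_\e\ge\E_\e-\|f\|_{L^1}$. So a bound on $\mathcal G_\e$ implies one on $\E_\e$, and $\mathcal G_\e$ is equi-coercive by Theorem \ref{thm:comp}(i). The lower bound follows from that for $\E_\e$ and Lemma \ref{lem:apriori}(iv). The upper bound follows from Theorem \ref{thm:sub} and the same lemma if $\beta<2$, and from \eqref{eq:relax} if $\beta>2$. Since $\mathcal G(d,b_1)<+\infty$, the remaining claims are the fundamental theorem of $\Gamma$-convergence \cite[Chapter 7]{dalmaso}.
\end{proof}

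\end{document}
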